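\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sG}{\mathscr G}
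\newcommand{\sX}{\mathscr X}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Optimal error terms for ternary quadratic equations]
{Optimal error terms for integral points on indefinite ternary quadratic equations over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\it Abstract}

Let $f$ be a ternary quadratic form over a number field $k$ of degree $n$, and let $-a\det(f)$ be a non-zero square. Xu and Zhang found the leading term, of order $T^n\log T$, of the number of integral solutions of $f=a$ in a norm ball of radius $T$. We give an explicit second term with a power saving for every field and every norm. When $n$ exceeds an absolute constant, we obtain optimal exponents. The error is $O(T^{n-1+\ep})$ for every polyhedral norm. For the Euclidean norm over a totally real field there is a third main term, of order $T^{n-1}$, and the error is $O(T^{n-2+\ep})$. We also show that the bound $O(T^{n-1+\ep})$ fails for a generic norm in every degree.

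\section{Introduction}

Let $k$ be a number field of degree $n$ with ring of integers $\fo$, let $f$ be a non-degenerate ternary quadratic form over $k$, and let $a\in k^\times$. Let $\cX$ be a separated scheme of finite type over $\fo$ with generic fibre $X: f=a$ and with $\cX(\fo)\neq\emptyset$. Given a norm on the real vector space $(k\otimes_\Q\R)^3$, one wants to estimate
$$N(\cX,T)=\#\{x\in\cX(\fo):\ \norm{x}\le T\}$$
as $T\to\infty$. We assume throughout that $-a\det(f)\in(k^\times)^2$. Then $X$ is ruled by rational lines and the product of the local densities diverges.

For $k=\Q$, the order $T\log T$ was observed in examples by Duke, Rudnick and Sarnak \cite{DRS} and established in general by Oh and Shah \cite{OS}. Kelmer and Kontorovich \cite{KK1,KK2} found a second term and a power saving. Huang \cite{Hu} treated smoothly weighted counts in which $a$ may grow. For a general number field, Xu and Zhang \cite{XZ}, using \cite{Zh1}, proved that
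$$N(\cX,T)\sim c_1T^n\log T$$
and expressed $c_1$ by local densities. Recently Zhang \cite{Zh2} obtained a second term and an unspecified power saving over number fields. In his work the norm is replaced by a product of lengths over the infinite primes, and the count is smoothed. An appendix indicates how to remove the smoothing for $\SL_2(\fo)$.

None of these results identifies the true size of the error. We do so for the most common norms in large degree (see Theorem \ref{main}). A norm is called \emph{polyhedral} if its unit ball is a polytope.

\begin{thm}\label{intro-m}
Let $c_1>0$, $c_2\in\R$ and $c_3>0$ be given by \eqref{constants}, and put
$$E(T)=N(\cX,T)-c_1T^n\log T-c_2T^n .$$
Then $E(T)=O(T^{n-1/28+\ep})$ for every $k$ and every norm. Moreover, there is an absolute constant $n_0$ such that the following statements hold for $n\ge n_0$.
\begin{enumerate}
\item If the norm is polyhedral, then $E(T)=O(T^{n-1+\ep})$.
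\item If $k$ is totally real and $\norm{x}^2=\sum_{v\mid\infty}p_v(x_v)$ with positive definite quadratic forms $p_v$, then
$E(T)=c_3T^{n-1}+O(T^{n-2+\ep})$.
\end{enumerate}
The exponents $n-1$ and $n-2$ of these error terms are optimal whenever $\norm{x}$, respectively $\norm{x}^2$, takes rational values on $k^3$.
\end{thm}

The last statement covers the maximum norm with respect to an integral basis and the standard Euclidean norm. One might hope that (1) holds for every norm, as it does for lattice points in a convex body in $\R^n$. This is false.

\begin{thm}\label{intro-g}
For every $k$ and $\cX$ there is a dense $G_\delta$ set of norms for which $E(T)\neq O(T^\beta)$ whenever $\beta<n-1+\frac1{2n+1}$.
\end{thm}

\begin{exa}\label{intro-e}
For $x^2+y^2-z^2=1$ over a totally real field of degree $n\ge n_0$, with the standard Euclidean norm,
$$N(\cX,T)=c_1T^n\log T+c_2T^n+\sqrt{2\pi}\,\frac{\Gamma(\frac n2+1)}{\Gamma(\frac{n+1}2)}\,c_1T^{n-1}+O(T^{n-2+\ep}).$$
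\end{exa}

The constant $n_0$ is effective. We have not computed it, and the proof would give a large value. The exponent $1/28$ is not optimized. The true error exponent remains open in small degree, for other Euclidean norms (in particular when $k$ has complex primes), and for generic norms.

The difficulty is that errors of this size require exponential sums over $\cX(\fo)$ at all frequencies, while the spectral gap controls only the low ones. We prove that such a sum is large only when its phase is close to a rational one (Proposition \ref{inverse}). For this we factor $\gamma\in\SL_2(k)$ as $\gamma_1\gamma_2$, estimate a mean value in $\gamma_2$ by decoupling, and apply the large sieve in $\gamma_1$. This is the scheme of Vinogradov's method, and it is related to the treatment of linear orbits on tori in \cite{BFLM}. Decoupling can be applied at one infinite prime at a time, so the exponents that occur do not depend on $n$. We then integrate over the frequencies by showing that the peaks are narrow and well separated, an idea used for ellipsoids by Bentkus and G\"otze \cite{BG}.

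We use the following notation. Put $k_\infty=k\otimes_\Q\R$ and $e(\beta)=\exp(2\pi i\Tr\beta)$ for $\beta\in k_\infty$. Unless stated otherwise $v$ is an infinite prime, and $n_v=[k_v:\R]$. For a number, vector, matrix or polynomial $z$ over $k_\infty$, we write $|z|_v$ for the Euclidean length of its $v$-component, $|z|=\max_v|z|_v$ and $\N z=\prod_v|z|_v^{n_v}$. Likewise $\N Y=\prod_vY_v^{n_v}$ for a tuple $Y=(Y_v)$ of positive numbers. A positive number is regarded as a constant tuple. A \emph{fixed lattice} in $k^j$ is a set $c\,\fo^j$ with $c\in\Q^\times$ independent of $T$. By the unit theorem it has $O((\N Y)^j)$ non-zero points with $|z|_v\le Y_v$ for all $v$.

Implied constants may depend on $k$, $\cX$, the norm and $\ep$, and the value of $\ep$ may change from line to line. In contrast, \emph{the letters $C,C_1,C_2,\dots$ denote absolute constants, independent of $n$}. The value of $C$ may also change.

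\section{Counting with a smooth weight}

\subsection{A model space}
The form $f/a$ represents $1$ and has determinant $-1$ up to squares. After a $k$-linear substitution, which preserves the classes of norms in Theorem \ref{intro-m}, we may therefore assume as in \cite{XZ} that
$$X=\left\{x=\begin{bmatrix}x_1&x_2\\x_3&-x_1\end{bmatrix}:\ f(x)=x_1^2+x_2x_3=1\right\}.$$
The group $G=\SL_2$ acts by $g\cdot x=gxg^{-1}$, transitively over every field containing $k$. Let $x_0=\diag(1,-1)$. If $g=(u,u')$ has columns $u,u'$ and $x=g\cdot x_0$, then $xu=u$, $xu'=-u'$ and
\begin{equation}\label{line}
(u,u'+tu)\cdot x_0=x+t\,\xi(u),\qquad \xi(u)=2\begin{bmatrix}u_1u_2&-u_1^2\\u_2^2&-u_1u_2\end{bmatrix}.
\end{equation}
The $k$-lines on $X$ are $\ell_u=\{x:xu=u\}$ and $-\ell_u$, for $[u]\in\mathbb P^1(k)$. We call $[u]$ the \emph{direction} of $x\in\ell_u$.

Let $\fa(u)$ be the fractional ideal generated by the coordinates of $u$, and let $h(u)=\N u/\mathrm N\fa(u)\ge1$ be the height of $[u]$. Put $h(\pm\ell_u)=h(x)=h(u)$ and
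$$\Delta(x)=h(x)h(-x)=\Delta_f(x)\prod_v\Delta_v(x)^{n_v},$$
where $\Delta_f(x)=\mathrm N(\fa(u)\fa(u'))^{-1}$ and $\Delta_v(x)=|u|_v|u'|_v\asymp|x|_v$. The function $\Delta_f$ is defined and locally constant on the finite adelic points $X(\mathbf A_f)$.

Let $\cU=\prod_{v<\infty}\cX(\fo_v)$ and $\sX=X(k)\cap\cU=\cX(\fo)$. We only use that $\cU$ is non-empty, compact and open, so congruence conditions are allowed. Let $\lambda_v$ and $\nu_v$ be the local Tamagawa measures on $G$ and $X$, for invariant gauge forms matching $dt/t$ on the stabilizer of $x_0$, as in \cite{XZ}. Put $\lambda_f=\prod_{v<\infty}\lambda_v$ and
$$\nu_f=\operatorname{Res}_{s=1}\zeta_k(s)\prod_{v<\infty}(1-q_v^{-1})\nu_v,\qquad \nu=\nu_f\times\nu_\infty,$$
where $q_v$ is the size of the residue field.

Let $K\subset G(k_\infty)$ be the standard maximal compact subgroup and let $dt$ be Lebesgue measure on $k_\infty$. By the Iwasawa decomposition we can normalize the Haar measure $d\kappa$ on $K$ so that $\nu_\infty$ is the image of $d\kappa\,dt$ under $(\kappa,t)\mapsto\kappa\cdot x_0+t\xi(\kappa e_1)$. Here $e_1$ is the first basis vector. In these coordinates $\Delta_v=(1+|t|_v^2)^{1/2}$. Put $B_T=\{x\in X(k_\infty):\norm x\le T\}$ and
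$$\Omega_\kappa=\{t:\norm{t\xi(\kappa e_1)}\le1\},\qquad\Omega_\kappa(T)=\{t:\kappa\cdot x_0+t\xi(\kappa e_1)\in B_T\}.$$

We call (1) and (2) of Theorem \ref{intro-m}, including the hypothesis $n\ge n_0$, the \emph{special cases}. Put $d=2$ in case (2) and $d=1$ otherwise. Put $\tau=d$ in the special cases and $\tau=1/28$ otherwise. The set $\Omega_\kappa(T)$ lies between two bodies $(T\pm O(1))\Omega_\kappa$. For $d=2$ it is a bounded translate of $(T^2-O(1))^{1/2}\Omega_\kappa$. Hence, uniformly in $\kappa$,
\begin{equation}\label{volume}
\vol\Omega_\kappa(T)=T^n(1+O(T^{-d}))\vol\Omega_\kappa .
\end{equation}

We need two crude bounds. Split the $|x|_v$ into dyadic ranges and apply the divisor bound to $x_2x_3=1-x_1^2$. This gives
\begin{equation}\label{crude}
\#\{x\in\sX\cap B_T:\ \Delta(x)\le D\}\ll T^\ep D .
\end{equation}
The same bound holds for the $\nu$-measure of the corresponding subset of $\cU\times B_T$. Next, non-proportional vectors of a fixed lattice in $k^2$ satisfy $\N\det(u,\tilde u)\gg1$. So a product of balls of radii $\sigma_v$ in $\prod_v\mathbb P^1(k_v)$ contains
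\begin{equation}\label{spacing}
O\Big(\prod_v(1+\sigma_vM_v^2)^{n_v}\Big)
\end{equation}
points $[u]$ given by lattice vectors with $|u|_v\le M_v$.

\subsection{Decomposition by height}
Fix a smooth non-increasing function $\eta$ on $\R_{>0}$ with $\eta=1$ on $(0,\frac12]$ and $\eta(t)+\eta(1/t)=1$. Let $\psi(t)=\eta(t/b)-\eta(t)\geq0$, where $1\le b\le2$. All estimates are uniform in $b$. For a function $\phi$ supported in $B_{2T}$, define
\begin{align*}
N_A(\phi)&=\sum_{x\in\sX}\phi(x)\,\psi\Big(\frac{h(x)}A\Big)\eta\Big(\frac{h(x)^2}{\Delta(x)}\Big),\\
I_A(\phi)&=\int_{\cU\times X(k_\infty)}\phi(x)\int_0^\infty\psi\Big(\frac hA\Big)\eta\Big(\frac{h^2}{\Delta(x)}\Big)\frac{dh}h\,d\nu(x).
\end{align*}
We write $N_A(B_T)$ and $I_A(B_T)$ when $\phi$ is the indicator function of $B_T$.

We lift these expressions to $G$. Consider the $g=(u,u')\in G(\mathbf A_f)$ for which $g\cdot x_0\in\cU$ and $\fa(u)$ lies in a fixed set of representatives of the class group. They form a compact open set. Its rational points map onto $\sX$, and the fibres are the orbits $(\epsilon u,\epsilon^{-1}u')$, $\epsilon\in\fo^\times$. Split this set into finitely many compact open sets $\cC$ on which $\fa(u)$ and $\fa(u')$ are constant. Choose a principal congruence subgroup $\Gamma\subset\SL_2(\fo)$, of level $q_0\in\mathbb Z_{>0}$, which preserves each $\cC$ on both sides.

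Then $\sG=G(k)\cap\cC$ lies in a fixed lattice and is a finite union of cosets $\Gamma g_i$. Its elements with a given first column form $O(1)$ \emph{families} $(u,u'+tu)$, $t\in q_0\fo$. Since $G$ satisfies strong approximation and has Tamagawa number $1$ (see \cite{PR}), the number of cosets is $\lambda_f(\cC)\lambda_\infty(\Gamma\backslash G(k_\infty))$.

Insert smooth dyadic partitions of unity which localize to $\Delta_v\asymp P_v$, where $1\le P_v\ll T$, and put
$$L=(\N P/A^2)^{1/n}.$$
Only $L\gg1$ contributes. To account for the units, take a smooth compactly supported function on the logarithmic hyperplane whose translates under all the units sum to $1$. Evaluate it at the projection of $(\log(|u|_v/\sqrt{P_v}))_v$. In this way $N_A(\phi)$ and $I_A(\phi)$ become sums of $O(\log^nT)$ corresponding \emph{blocks}
$$S(\phi)=\sum_{\gamma\in\sG}W(\gamma)\phi(\gamma\cdot x_0),\qquad J(\phi)=\lambda_f(\cC)\int_{G(k_\infty)}W(g)\phi(g\cdot x_0)\,d\lambda_\infty(g),$$
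where
$$W(u,u')=w\Big(\Big(\log\frac{|u|_v}{\sqrt{P_v/L}},\ \log\frac{|u'|_v}{\sqrt{P_vL}}\Big)_v\Big)$$
and $w$ lies in a bounded subset of $C_c^\infty$.

For $I_A$ this follows by integrating along the stabilizer of $x_0$. In the usual notation, each of the $h_k$ ideal classes contributes $|d_k|^{-1/2}\prod_{v<\infty}(1-q_v^{-1})\nu_v$, and the infinite primes contribute $2^r(2\pi)^sR_kw_k^{-1}\,dh/h$. The class number formula then gives $\nu_f$.

A block $S$ involves $O(A^2)$ first columns, each with $O(L^n)$ second columns. So it has $O(\N P)$ terms.

\begin{lem}\label{smooth}
Let $\rho_v\ge1$. Let $\phi$ be a smooth function on $k_\infty^3$ whose mixed derivatives of orders $j_v\le4n_v$ at the primes $v$ are $O(\prod_v(\rho_v/T)^{j_v})$ for $|x|\ll T$. Then
$$S(\phi)-J(\phi)\ll T^{3n/4+\ep}L^{2n}(\N\rho)^4.$$
\end{lem}

\begin{proof}
Let $\pi$ be the representation of $G(k_\infty)$ on the functions of mean zero in $L^2(\Gamma\backslash G(k_\infty))$. By \cite{GJ}, its $K$-finite matrix coefficients are $O(\Xi^{1/2})$, where $\Xi$ is the Harish-Chandra function. So $\pi\otimes\bar\pi$ is weakly contained in the regular representation, by \cite{CHH}. Let $\cB=\{g:|g|^2\ll T\}$, which has volume $O(T^n)$. As in Nevo's transfer principle \cite{Ne}, unit vectors $\varphi,\varphi'$ satisfy
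$$\int_\cB|\langle\pi(g)\varphi,\varphi'\rangle|^2\,dg\le\int_\cB\Xi(g)\,dg\ll T^{n/2+\ep}.$$
By the Cauchy--Schwarz inequality, $\norm{\pi(F)}\ll T^{3n/4+\ep}\sup|F|$ for every $F$ supported in a right translate of $\cB$.

The function $F(g)=W(g)\phi(g\cdot x_0)$ has such a support. The kernel of $\pi(F)$ is
$$\sum_{\gamma\in\Gamma}F(y^{-1}\gamma z)-\lambda_\infty(\Gamma\backslash G(k_\infty))^{-1}\int F,$$
and $S(\phi)-J(\phi)$ is the sum of its values at the fixed points $(1,g_i)$. We have $2n_v>\frac12\dim_\R G(k_v)$. By Sobolev's inequality at each prime, evaluation at a point is therefore a finite sum of functionals $\varphi\mapsto\langle D\varphi,\varphi_D\rangle$. Here $\varphi_D\in L^2$ has compact support and $D$ is an invariant differential operator of order at most $2n_v$ at each $v$.

Applying this in both variables gives $S(\phi)-J(\phi)\ll\max\norm{\pi(F')}$, where $F'$ runs over the derivatives of $F$ of order at most $2n_v$ at $v$ on each side. A left derivative at $v$ costs $O(\rho_v)$ and a right derivative costs $O(L\rho_v)$. The lemma follows.
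\end{proof}

\section{Exponential sums}

In this section either $d=1$, or $d=2$ and $k$ is totally real. From now on $T$ is large and $T^\ep\le R\le T^C$. Thus $R^{1/n}$ exceeds any implied constant and any fixed power of $\log T$.

\subsection{Rational approximation}
For a tuple $Y$, let $\fM(Y,R)$ be the set of $\beta\in k_\infty$ for which there are $q,b\in\fo$, $q\ne0$, with
\begin{equation}\label{arcs}
\N q\prod_v\max(1,Y_v|\beta-b/q|_v)^{n_v}\le R .
\end{equation}
Let $\fM^*(Y,R)$ be the set of $\beta$ for which this is possible with $b\neq0$. We have $\fM(Y,R)\pm\fM(Y,R)\subset\fM(Y,2^nR^2)$. Multiplying $\beta$ or $Y$ by a fixed positive rational number changes $R$ by a bounded factor.

The next lemma is a number field form of familiar statements on recurrent polynomials (compare \cite{GT}).

\begin{lem}\label{recur}
There is a constant $C$ such that the following statements hold if $\N M,\N Y\ge R^C$.
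\begin{enumerate}
\item[(a)] If $y\beta\in\fM(Y,R)$ for at least $\N M/R$ points $y$ of a fixed lattice in $k$ with $|y|_v\le M_v$, then $\beta\in\fM(MY,R^C)$.
\item[(b)] Let $g\in k_\infty[u_1,u_2]$ have degree at most $D$, where $1\le D\le4$. If $g(u)\in\fM(Y,R)$ for at least $(\N M)^2/R$ points $u$ of a fixed lattice in $k^2$ with $|u|_v\le M_v$, then the coefficients of $g$ of degree $D$ lie in $\fM(M^DY,R^C)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take the lattices to be $\fo$ and $\fo^2$.

(a) There are $O(R)$ ideals of norm at most $R$. By pigeonholing we find one $q$, and powers of two $\rho_v\ge1$ with $\N q\,\N\rho\ll R$, such that
$$|y|_v\le M_v,\qquad|yq\beta-b|_v\le\delta_v:=|q|_v\rho_v/Y_v$$
has at least $\N M/R^3$ solutions $(y,b)\in\fo^2$.

The vectors $(y/M,(yq\beta-b)/\delta)$ form a lattice in $k_\infty^2$ of covolume $\asymp(\N M\,\N\delta)^{-1}$. It is an $\fo$-module, so its successive minima satisfy $\lambda_1\asymp\lambda_n$ and $\lambda_{n+1}\asymp\lambda_{2n}$. By Minkowski's second theorem,
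$$\N M/R^3\ll1+\lambda_1^{-n}+R\,\N M/\N Y .$$
Hence $\lambda_1^n\ll R^3/\N M$. Let $(y,b)$ give a shortest vector. If $y=0$, then $1\le\N b\ll R^4/(\N M\,\N Y)$, which is false. So $yq\ne0$, and
$$\prod_v\max(|yq|_v,M_vY_v|yq\beta-b|_v)^{n_v}\ll\lambda_1^n\,\N M\,\N q\,\N\rho\ll R^4 .$$

(b) Let $\beta$ be the coefficient of $u_{i_1}\cdots u_{i_D}$. Apply the Cauchy--Schwarz inequality along lines in the coordinate directions $i_1,\dots,i_D$. We obtain $R^{-C}(\N M)^D$ tuples $(y_1,\dots,y_D)$, with $|y_j|_v\le2M_v$, for which the given set contains the vertices of a parallelepiped with edges $y_je_{i_j}$. The alternating sum of $g$ over these vertices is a fixed non-zero integer multiple of $y_1\cdots y_D\beta$. So $y_1\cdots y_D\beta\in\fM(Y,R^C)$.

At least $R^{-C}(\N M)^{D-1}$ tuples $(y_1,\dots,y_{D-1})$ occur with at least $R^{-C}\N M$ values of $y_D$. For these, (a) gives $y_1\cdots y_{D-1}\beta\in\fM(MY,R^C)$. Repeat this step until no variable is left.
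\end{proof}

\begin{lem}\label{weyl}
Let $w$ lie in a bounded subset of $C_c^\infty(k_\infty)$, let $g(t)=\beta t^d+\cdots\in k_\infty[t]$, and let $L^n\ge R^C$. If the sum of $w(t/L)e(g(t))$ over a coset of a fixed lattice has absolute value at least $L^n/R$, then $\beta\in\fM(L^d,R^C)$.
\end{lem}

\begin{proof}
For $d=1$, Poisson summation shows that $\beta$ is within $R^{1/n}/L$ of the dual lattice. For $d=2$, square the sum and let $y$ be the difference of the two variables. The linear case gives $y\beta\in\fM(L,R^C)$ for $\gg L^n/R^2$ values of $y$ with $|y|\ll L$. Now use Lemma \ref{recur}(a).
\end{proof}

\subsection{A mean value estimate}
Put $m=d(2d+1)$, and let $\Psi(x)$ be the list of the monomials of degree $d$ in the coordinates of $x$. For a finite collection $\cA$ of points of $X(k_\infty)$, with repetitions allowed, let $\cE(\cA)$ be the number of solutions in $\cA$ of
$$\Psi(x^{(1)})+\dots+\Psi(x^{(m)})=\Psi(x^{(m+1)})+\dots+\Psi(x^{(2m)}).$$
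This number is invariant under $G(k_\infty)$. Also $\cE^{1/2m}$ is subadditive, being the mean $L^{2m}$-norm of an exponential sum.

\begin{lem}\label{mean}
Suppose that $|x|_v\asymp Y_v$ on $\cA$, where $1\le Y_v\le T^C$. Suppose also that each product of balls of radii $1/Y_v$ in $\prod_v\mathbb P^1(k_v)$ contains the directions of at most $B$ members of $\cA$. Then $\cE(\cA)\ll T^\ep B^{2m}(\N Y)^m$.
\end{lem}

\begin{proof}
Let $D=2d$, so that $2m=D(D+1)$. We use the following decoupling inequality. Partition a fixed cube in $k_v$ into $Q^{n_v}$ equal cubes $I$. If $F_I$ has Fourier support in the $O(Q^{-D})$-neighbourhood of $\{(\theta,\dots,\theta^D):\theta\in I\}\subset k_v^D$, then
\begin{equation}\label{dec}
\Big\|\sum_IF_I\Big\|_{2m}^{2m}\ll Q^{n_v(m-1)+\ep}\sum_I\norm{F_I}_{2m}^{2m}.
\end{equation}
For $k_v=\R$ this follows from the main theorem of \cite{BDG} and H\"older's inequality. For $k_v=\mathbb C$ and $D=2$ it is \cite[Theorem 1.2]{BD}, with exponent $6$, for the surface $(s,t,s^2-t^2,2st)$.

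By Fubini's theorem, \eqref{dec} also holds for the preimages of these neighbourhoods under a surjective linear map. Apply it to exponential sums multiplied by wider and wider Schwartz functions. We find that
\begin{equation}\label{dec2}
\cE(\cA)\ll Q^{n_v(m-1)+\ep}\sum_I\cE(\cA_I)
\end{equation}
if $\cA=\bigsqcup_I\cA_I$ and one such map sends each $\Psi(\cA_I)$ into the neighbourhood belonging to $I$.

We pass from the curve to $X$ by the iteration of Pramanik and Seeger \cite{PS}. Take $Q=\lceil T^\ep\rceil$. Split $\cA$ into $Q^{O(1)}$ parts and move each by an element of $K$. We may then assume that $x_2=y_v(1+O(Q^{-D}))$ at every $v$, with $y_v$ constant and $|y_v|\asymp Y_v$. The direction of $x$ is $[1:\theta]$ with $\theta=O(1)$, and
$$-x_1/x_2=\theta-1/x_2,\qquad-x_3/x_2=\theta^2-2\theta/x_2 .$$

Suppose that $\theta_v$ is confined to a cube of side $\sigma\ge Q^D/Y_v$. A lower triangular unipotent matrix translates $\theta_v$ and preserves $x_2$, so we may centre the cube at $0$. For each $1\le j\le D$ there is then a monomial of degree $d$ whose $v$-component, divided by $\pm y_v^d\sigma^j$, equals $(\theta_v/\sigma)^j+O(Q^{-D})$. Thus \eqref{dec2} allows us to pass to cubes of side $\sigma/Q$.

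After $O(1/\ep)$ steps at each prime, the sides satisfy $1/Y_v\ll\sigma_v\ll Q^D/Y_v$. The accumulated factor is $O(T^{O(\ep)}(\N Y)^{m-1})$. There are $O(\N Y)$ final parts, each with at most $Q^{O(1)}B$ members. The trivial bound for their $\cE$ finishes the proof.
\end{proof}

\subsection{Large exponential sums}
For a ternary form $p$ of degree $d$ over $k_\infty$, put $p^\flat(u)=p(\xi(u))$. This is a binary form of degree $2d$, and $(p\circ g)^\flat=p^\flat\circ g$ for $g\in G(k_\infty)$. Choose rational multiples $\Psi_j$ of monomials with $\Psi_j^\flat=u_1^{2d-j}u_2^j$. The kernel of $p\mapsto p^\flat$ consists of multiples of $f$. So if $\beta_0,\dots,\beta_{2d}$ are the coefficients of $p^\flat$, then
\begin{equation}\label{flat}
p=\sum_j\beta_j\Psi_j+\text{constant}\qquad\text{on }X(k_\infty).
\end{equation}

\begin{prop}\label{inverse}
Let $n\ge n_0$ and $T^\ep\le R\le T^2$, and let $S$ be a block with $A\ge T^{n/3}$. If $|S(e(p))|\ge T^n/R$, then every coefficient of $p^\flat$ lies in $\fM(T^d,R^C)$.
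\end{prop}

\begin{proof}
The trivial bound gives $\N P\gg T^n/R$. Since $P_v\ll T$, it is enough to place the coefficients in $\fM(P^d,R^C)$. Let $C_1$ be a sufficiently large constant.

Suppose first that $L^n\ge R^{C_1}$. For $\gg A^2/R$ first columns $u$, some family contributes $\gg L^n/R$. On that family the phase is a polynomial in $t$ with leading coefficient $p^\flat(u)$, by \eqref{line}. After a translation of $t$, the weight is as in Lemma \ref{weyl}. So $p^\flat(u)\in\fM(L^d,R^C)$, with $C$ independent of $C_1$. Lemma \ref{recur}(b), with $M_v\asymp\sqrt{P_v/L}$ and $\N M\asymp A$, gives the result.

From now on $L^n<R^{C_1}$. Put
$$U_v=P_v^{1/4},\qquad\bU=\N U,\qquad Z=R^{(C_1+2)/n},\qquad g_\kappa=\kappa\diag(U,U^{-1})\quad(\kappa\in K).$$
Note that $L\le Z$ and that a factor $Z^{Cn}$ is of the form $R^C$.

\emph{Step 1: localizing the direction.}
Fix a smooth $\chi\ge0$ on $k_\infty$, supported in $|z|\le1$, with $\chi(0)>0$. Write $\chi[u]=\chi(u_2/u_1)$, understood as $0$ if $u_1$ is not invertible. The integral $\int_K\chi[g_\kappa^{-1}u]\,d\kappa$ is $\asymp\bU^{-2}$ and does not depend on $u\in k^2\setminus\{0\}$. Let $S_\kappa$ be the sum $S(e(p))$ with the extra factor $\chi[g_\kappa^{-1}u]$. Then
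\begin{equation}\label{Skappa}
\int_K|S_\kappa|\,d\kappa\gg\bU^2/R,\qquad S_\kappa\ll L^n\bU^2 .
\end{equation}
The second bound follows from \eqref{spacing} with $\sigma_v\asymp U_v^{-2}$ and $M_v\ll U_v^2$, since each direction carries $O(L^n)$ terms.

\emph{Step 2: choosing $\gamma_\kappa\in\Gamma$ near $g_\kappa$.}
Let $\cB$ be a set of non-zero $u\in\fo^2$ with $|u|\le T^C$. We claim that
\begin{equation}\label{kappa}
\vol\{\kappa:\ |g_\kappa^{-1}u|\le\zeta\text{ for some }u\in\cB\}\ll\frac{\zeta^n}{\bU}\sum_{u\in\cB}\frac1{\N u}\ll\frac{\zeta^n}{\bU}\,|\cB|^{1/2}\log^nT .
\end{equation}
The first inequality holds because the second coordinate of $\kappa^{-1}u$ must be at most $\zeta/U_v$ at each $v$. The second holds because $O(y^2\log^nT)$ of these vectors have $\N u\le y$.

Take $\zeta=1/Z$, and let $\cB$ consist of all non-zero $u$ with $|u|_v\le U_v/Z$. We see that $g_\kappa^{-1}\fo^2$ has a non-zero vector of length at most $1/Z$ only for a set of $\kappa$ of measure $O(Z^{-2n}\log^nT)$. This set can be discarded in \eqref{Skappa}.

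By reduction theory \cite[Chapter 4]{PR} we can write $g_\kappa^{-1}=\omega\diag(t,t^{-1})c\gamma_\kappa^{-1}$. Here $\omega$ is bounded, $0<t\ll1$ is real, $c$ lies in a fixed finite subset of $G(k)$, and $\gamma_\kappa\in\Gamma$. The lattice $g_\kappa^{-1}\fo^2$ then has a non-zero vector of length $O(t)$. For the remaining $\kappa$ we get $t\gg1/Z$, so that $s_\kappa=g_\kappa^{-1}\gamma_\kappa$ satisfies $|s_\kappa^{\pm1}|\ll Z$.

\emph{Step 3: separating the variables.}
Put $W_0(g)=W(\diag(U,U^{-1})g)\,\chi[ge_1]$. As $W$ is left $K$-invariant,
$$S_\kappa=\sum_{\gamma\in\sG}W_0(s_\kappa\gamma)\,e\big((p\circ\gamma_\kappa)(\gamma\cdot x_0)\big).$$
On the support of $W_0$ in $G(k_\infty)$ we have
$$|g_{21}|_v\le|g_{11}|_v\asymp U_vL^{-1/2},\qquad|g_{12}|_v,\ |g_{22}|_v\ll U_vL^{1/2},\qquad|g\cdot x_0|_v\gg U_v^2,$$
where the bound for $g_{22}$ uses $\det g=1$. So the sum may be restricted to the set $\cA$ of $\gamma=(u,u')\in\sG$ with
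$$|u|_v\gg U_v/Z^2,\qquad|\gamma|_v\ll Z^2U_v,\qquad|\gamma\cdot x_0|_v\gg U_v^2/Z^2 .$$
This set does not depend on $\kappa$. Each direction occurs in it at most $R^C$ times, so $|\cA|\le R^C\bU^2$. Split the $|\gamma\cdot x_0|_v$ into dyadic ranges. By \eqref{spacing}, Lemma \ref{mean} applies with $B=R^C$, and it gives
\begin{equation}\label{energy}
\cE(\cA\cdot x_0)\le R^C\bU^{2m}.
\end{equation}

After inserting a cut-off in $g_{22}$, we may regard $g\mapsto W_0(s_\kappa g)$ as a smooth function on all $2\times2$ matrices over $k_\infty$. It is supported in $|g|_v\ll Z^2U_v$, and each derivative at $v$ costs $O(Z^2/U_v)$. Its Fourier transform therefore has a majorant independent of $\kappa$, with integral $O(Z^{16n})$.

By Fourier inversion and \eqref{Skappa}, there are numbers $a_\gamma$ of modulus one, independent of $\kappa$, with the following property. Put
$$\Sigma(\beta)=\sum_{\gamma\in\cA}a_\gamma\,e\Big(\sum_j\beta_j\Psi_j(\gamma\cdot x_0)\Big)\qquad(\beta\in k_\infty^{2d+1}),$$
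and let $\beta(\kappa)$ be the coefficient vector of $p^\flat\circ\gamma_\kappa$. Then $\int|\Sigma(\beta(\kappa))|\,d\kappa\ge R^{-C}\bU^2$. Hence $|\Sigma(\beta(\kappa))|\ge R^{-C}\bU^2$ on a set of $\kappa$ of measure at least $R^{-C}$.

\emph{Step 4: the large sieve.}
The frequencies of $\Sigma^m$ lie in a fixed lattice and are $O((Z^2U_v)^{2d})$ at $v$. Call a set of points $\beta$ separated if no two of them agree modulo $\fo^{2d+1}$ to within $U_v^{-2d}$ at every $v$. For a separated set, the large sieve inequality and \eqref{energy} give
$$\sum_\beta|\Sigma(\beta)|^{2m}\ll(Z^{2n}\bU)^{2d(2d+1)}\,\cE(\cA\cdot x_0)\le R^C\bU^{4m}.$$
So a maximal separated set of the large points $\beta(\kappa)$ from Step 3 has at most $R^C$ elements.

The first coordinate of $\beta(\kappa)$ is $p^\flat(u_\kappa)$, where $u_\kappa=\gamma_\kappa e_1$. By pigeonholing there is $z\in k_\infty$ such that
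$$p^\flat(u_\kappa)-z\in\fM(U^{2d},1)$$
for a set of $\kappa$ of measure at least $R^{-C}$. We have $|g_\kappa^{-1}u_\kappa|\ll Z$ and $|u_\kappa|_v\ll ZU_v$. By \eqref{kappa}, these $\kappa$ produce at least $R^{-C}\bU^2$ distinct vectors $u_\kappa$. Finally $\bU\gg T^{(n-2)/4}$, which exceeds $R^C$ for $n\ge n_0$. Lemma \ref{recur}(b) places the coefficients of $p^\flat$ in $\fM(U^{4d},R^C)=\fM(P^d,R^C)$.
\end{proof}

\section{Counting in a single range of heights}

Put $A_0=T^{27n/56}$. We estimate $N_A(B_T)$ in one way for $A\gg A_0$ and in another for $A\ll A_0$.

\subsection{The measure of the major arcs}
In the special cases we can write $\norm x^d=\max_{i\le l}|\Tr p_i(x)|$ with forms $p_i$ of degree $d$ over $k_\infty$, where $l=1$ if $d=2$. Let $\chi_T$ be the even trapezoidal function equal to $1$ on $[0,T^d]$ and to $0$ beyond $T^d+1$. Put $F_T(x)=\prod_i\chi_T(\Tr p_i(x))$.

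The indicator function of $B_T$ lies between $F_{T'}$ and $F_T$, where $T'^d=T^d-1$. All our weights are non-negative. By \eqref{volume}, it therefore suffices to compare sums and integrals of $F_T$, at a cost $O(T^{n-d})$. With $p_\alpha=\sum_i\alpha_ip_i$ we have
$$F_T(x)=\int_{\R^l}e(p_\alpha(x))\,\omega(\alpha)\,d\mu(\alpha),\qquad d\mu=\prod_i\frac{d\alpha_i}{(T^{-d}+|\alpha_i|)(1+|\alpha_i|)},$$
where $\omega=O(1)$. The total mass of $\mu$ is $O(T^\ep)$. If $D(\alpha)=O(D_0)$, then
\begin{equation}\label{level}
\int|D|\,d\mu\ll T^{2\ep}D_0\Big(T^{-2}+\sum_RR^{-1}\mu\{|D|\ge D_0/R\}\Big),
\end{equation}
where $R$ runs over the powers of two in $[T^\ep,T^2]$.

\begin{lem}\label{mass}
Let $\Lambda:\R^l\to k_\infty$ be linear, and let $Y,Y'$ be numbers with $R^{4/n}\le Y'\le Y$. Then, uniformly in $\Lambda$,
$$\mu\{\Lambda\alpha\in\fM^*(Y,R)\}\ll T^\ep\,\frac{Y'}Y\,\mu\{\Lambda\alpha\in\fM^*(Y',R^2)\}.$$
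In particular, the left side is $O(T^\ep R^{4/n}/Y)$.
\end{lem}

\begin{proof}
The set $\fM^*(Y,R)$ is covered by the boxes $\cB_r(Y)=\{\beta:|\beta-r|_v\le\rho_v/Y\}$. Here the $\rho_v\ge1$ are powers of two, $r=b/q\ne0$ and $\N q\,\N\rho\ll R$. Fix one of the $O(T^\ep)$ tuples $\rho$. The larger boxes $\cB_r(Y'/3)$ lie in $\fM^*(Y',R^2)$. They are disjoint, since $\N(r-r')\gg(\N\rho/R)^2$ for $r\ne r'$.

As $\N r\gg\N\rho/R$, each $r$ has a prime $v$ with $|r|_v\gg\rho_vR^{-1/n}$. If $\Lambda\alpha\in\cB_r(Y)$, it follows that $|\alpha_i||\Lambda e_i|_v\gg\rho_vR^{-1/n}$ for some $i$. The line through $\alpha$ in the $i$-th coordinate direction then meets $\Lambda^{-1}\cB_r(Y)$ in an interval of length $O(R^{1/n}|\alpha_i|/Y)$.

Dilate this interval about $\alpha$ by the factor $Y/Y'$. The result lies in $\Lambda^{-1}\cB_r(Y'/3)$. Its length is at most $|\alpha_i|/2$, so the density of $\mu$ varies on it by a bounded factor. Integrating over the other coordinates and summing over $i$ gives
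$$\mu(\Lambda^{-1}\cB_r(Y))\ll(Y'/Y)\,\mu(\Lambda^{-1}\cB_r(Y'/3)).$$
Now sum over $r$ and $\rho$. The last assertion is the case $Y'=R^{4/n}$.
\end{proof}

\subsection{Large heights}

\begin{prop}\label{large}
If $A\gg A_0$, then $N_A(B_T)=I_A(B_T)+O(T^{n-\tau+\ep})$.
\end{prop}

\begin{proof}
Every block has $L\ll T^{1/28}$. For a general norm, approximate $B_T$ from above and below by functions which are smooth at the scale $T^{27/28}$. This changes $I_A$ by $O(T^{n-1/28})$. Lemma \ref{smooth} with $\rho_v=T^{1/28}$ gives the error $O(T^{27n/28+\ep})$, which is acceptable.

In the special cases we show that each block satisfies
$$\int|S(e(p_\alpha))-J(e(p_\alpha))|\,d\mu\ll T^{n-d+\ep}.$$
Put $\rho_v=\max(1,T^d|p_\alpha^\flat|_v)$, and let $C_2$ be a large constant. If $\N\rho\le T^{C_2}$, then \eqref{flat} and Lemma \ref{smooth} bound the integrand by $O(T^{3n/4+n/14+4C_2+\ep})$. This is $O(T^{n-2})$ for $n\geq n_0$.

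Suppose that $\N\rho>T^{C_2}$. In the coordinates $(\kappa,t)$, the weight in $J$ is smooth at the scales $P_v$ and supported in $|t|_v\ll P_v$. The phase is a polynomial in $t$ with leading coefficient $p_\alpha^\flat(\kappa e_1)$. Integration by parts for $d=1$, or van der Corput's lemma for $d=2$, gives
$$J(e(p_\alpha))\ll\N P\int_K\prod_v\big(1+P_v^d|p_\alpha^\flat(\kappa e_1)|_v\big)^{-n_v/2}d\kappa\ll T^n(\N\rho)^{-1/5}\le T^{n-2}.$$
Here we used that $|g(\kappa e_1)|_v^{-n_v/5}$ has bounded integral for binary forms $g$ of degree at most $4$ with $|g|_v=1$. This follows by factoring $g$ and applying H\"older's inequality.

If also $|S(e(p_\alpha))|\ge T^n/R$, then Proposition \ref{inverse} approximates every coefficient of $p_\alpha^\flat$ as in \eqref{arcs}. Since $C_2$ is large, the numerators cannot all be zero. So some coefficient lies in $\fM^*(T^d,R^C)$. The coefficients are linear in $\alpha$, and Lemma \ref{mass} shows that these $\alpha$ have measure $O(T^{\ep-d}R^{C/n})$. As $C/n\le1$, the result follows from \eqref{level}.
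\end{proof}

\subsection{Small heights}
The points of $\sX$ on a $k$-line $\ell\subset X$ form finitely many cosets of a lattice. So the limit
$$c(\ell)=\lim_{T\to\infty}T^{-n}\,\#(\ell\cap\sX\cap B_T)$$
exists.

\begin{prop}\label{small}
If $A\ll A_0$, then
$$N_A(B_T)=T^n\sum_{[u]\in\mathbb P^1(k)}\psi(h(u)/A)\,c(\ell_u)+O(T^{n-\tau+\ep}).$$
\end{prop}

\begin{proof}
We may assume $A\gg1$. By \eqref{crude}, the factor $\eta(h^2/\Delta)$ can be dropped at a cost $O(T^{27n/28+\ep})$. Put $M=A^{1/n}$ and $L=T/M^2\gg T^{1/28}$.

There are $O(A^2)$ families to consider. Using units, we represent each by a vector $u$ of a fixed lattice with $|u|_v\asymp M$. Its points are $x_u+t\xi(u)$, where $x_u$ is a point of least norm on $\ell_u(k_\infty)$ and $t$ runs over a coset of $q_0\fo$ in $k_\infty$. The condition $\norm x\le T$ defines a convex set in $|t|\ll L$.

Replace the sums over $t$ by the corresponding integrals. By \eqref{volume}, this gives the stated main term up to $O(T^{n-d})$. For a general norm the replacement costs $O(A^2L^{n-1})=O(T^n/L)$, as required.

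Now consider the special cases. Fix a smooth compactly supported $w$ such that $w(t/L)=1$ on the support of $F_T$ in each family. For one family, let $D(\alpha)$ be the sum of $w(t/L)e(p_\alpha(x_u+t\xi(u)))$ minus the corresponding integral. By the choice of $x_u$, the phase is a constant plus $\beta t^d$, where $\beta=p_\alpha^\flat(u)$. We claim that, for $T^\ep\le R\le T^2$,
\begin{equation}\label{claim}
|D(\alpha)|\ge L^n/R\quad\Longrightarrow\quad p_\alpha^\flat(u)\in\fM^*(L^d,R^{C_3}).
\end{equation}
For $d=1$ this is Poisson summation, as the zero frequency has been removed. For $d=2$, either the sum or the integral is at least $L^n/2R$ in size. Lemma \ref{weyl} or van der Corput's lemma gives $\beta\in\fM(L^2,R^C)$. Suppose the numerator were zero. The forms $p_v$ are definite, so all the $|\beta|_v$ are comparable, and we would have $L^2|\beta|\ll R^{C/n}\le L^{1/2}$. Poisson summation and integration by parts would then give $D(\alpha)\ll L^nT^{-3}$. This proves \eqref{claim}.

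Since $A^2L^n=T^n$, by \eqref{level} it remains to show that
\begin{equation}\label{goal}
\sum_u\mu\{p_\alpha^\flat(u)\in\fM^*(L^d,R^{C_3})\}\ll T^{\ep-d}RA^2 .
\end{equation}
By Lemma \ref{mass}, each term is $O(T^{\ep-d}R^{C/n}M^{2d})$. This suffices if $R\ge M^8$.

If $R<M^8$, we first pass to a smaller scale and then average over $u$. Put $L_1=M^{1/15}\le L$ and $T_1=L_1M^2$. By Lemma \ref{mass}, the left side of \eqref{goal} is
\begin{equation}\label{shrunk}
\ll T^\ep(T_1/T)^dA^2\int\delta(\alpha)\,d\mu,
\end{equation}
where $\delta(\alpha)A^2$ is the number of our vectors $u$ with $p_\alpha^\flat(u)\in\fM^*(L_1^d,R^{2C_3})$.

Suppose that $\delta(\alpha)\asymp\delta_0$ with $T_1^{-d}\le\delta_0\le1$, and put $R_1=R/\delta_0\le M^{13}$. For $n\ge n_0$, both $M^n$ and $L_1^{dn}$ exceed $R_1^C$. Lemma \ref{recur}(b) then places all coefficients of $p_\alpha^\flat$ in $\fM(T_1^d,R_1^C)$.

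If all the numerators were zero, we would have $\prod_v\max(1,L_1^d|p_\alpha^\flat(u)|_v)^{n_v}\le R_1^C$ for every $u$. Take a vector $u$ counted by $\delta(\alpha)$, and let $r\neq0$ be the fraction approximating $p_\alpha^\flat(u)$. The triangle inequality would give $L_1^{dn}\N r\le R_1^C$, which is impossible since $\N r\ge R^{-2C_3}$.

So some coefficient lies in $\fM^*(T_1^d,R_1^C)$. By Lemma \ref{mass}, these $\alpha$ contribute
$$\ll\delta_0\,T^\ep(R/\delta_0)^{C/n}T_1^{-d}\le T^\ep RT_1^{-d}$$
to the integral in \eqref{shrunk}. The $\alpha$ with $\delta(\alpha)\le T_1^{-d}$ contribute $O(T^\ep T_1^{-d})$. Summing over dyadic $\delta_0$ gives \eqref{goal}.
\end{proof}

\section{Main result}

Put $\fS=\nu_f(\cU)$ and $\fS'=\int_\cU\log\Delta_f\,d\nu_f$. Put
$$V=\int_K\vol\Omega_\kappa\,d\kappa,\qquad V'=\int_K\int_{\Omega_\kappa}\log\N t\,dt\,d\kappa,$$
and, for totally real $k$,
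$$V''=\sum_v\int_K\vol_{n-1}(\Omega_\kappa\cap\{t_v=0\})\,d\kappa .$$
The lines on $X$ enter through the constant
$$c_0=\lim_{s\to0^+}\Big(\sum_\ell\frac{c(\ell)}{h(\ell)^s}-\frac{2\fS V}s\Big),$$
where $\ell$ runs over all $k$-lines on $X$. It plays the role of the regularized Eisenstein term in \cite{KK1,Zh2}. Define
\begin{equation}\label{constants}
c_1=n\fS V,\qquad c_2=\fS V'+\fS'V+c_0,\qquad c_3=\pi\fS V''.
\end{equation}

\begin{thm}\label{main}
The limit $c_0$ exists, and
\begin{equation}\label{formula}
N(\cX,T)=\int_{\cU\times B_T}\log\Delta\,d\nu+c_0T^n+O(T^{n-\tau+\ep}).
\end{equation}
All the assertions of Theorem \ref{intro-m} hold.
\end{thm}

\begin{proof}
Let $N^+$ be the sum of $\eta(h(x)^2/\Delta(x))=\eta(h(x)/h(-x))$ over $x\in\sX\cap B_T$. Let $N^-$ be the same sum for $-\cU$. Then $N(\cX,T)=N^++N^-$, since $\eta(t)+\eta(1/t)=1$.

Take $b=2$, so that $N^+=\sum_{j\in\mathbb Z}N_{2^jA_0}(B_T)$. Only $O(\log T)$ values of $j$ matter. Use Proposition \ref{small} for $j<0$ and Proposition \ref{large} for $j\ge0$. For $\Delta\ge32A_0^2$ we have
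$$\int_0^\infty(1-\eta(h/A_0))\,\eta(h^2/\Delta)\,\frac{dh}h=\tfrac12\log\Delta-\log A_0 .$$
The region $\Delta<32A_0^2$ has measure $O(T^{27n/28+\ep})$. With \eqref{volume} we obtain
$$N^+=\frac12\int_{\cU\times B_T}\log\Delta\,d\nu+T^n\Theta(A_0)+O(T^{n-\tau+\ep}),$$
where $\Theta(A)=\sum_{[u]}\eta(h(u)/A)c(\ell_u)-\fS V\log A$.

At $A=A_0$ both propositions apply, for every $b\in[1,2]$, and $\int\psi(t)\,dt/t=\log b$. Comparing them gives
$$\Theta(bA_0)-\Theta(A_0)\ll T^{-\tau+\ep}$$
for all large $T$. Hence $\Theta$ has a limit $\Theta(\infty)$, and $\Theta(A_0)=\Theta(\infty)+O(T^{-\tau+\ep})$.

The symmetry of $\eta$ gives $s\int_0^\infty\eta(t)t^{s-1}dt=1+O(s^2)$. Integrate $\Theta(A)$ against $sA^{-s-1}dA$ over $A\ge1$ and let $s\to0^+$. This shows that
$$\Theta(\infty)=\lim_{s\to0^+}\Big(\sum_{[u]}c(\ell_u)h(u)^{-s}-\fS V/s\Big).$$
Adding the corresponding formula for $N^-$ proves \eqref{formula}.

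It remains to expand the integral. It equals
$$\fS'\nu_\infty(B_T)+\fS\int_K\int_{\Omega_\kappa(T)}\sum_v\frac{n_v}2\log(1+|t|_v^2)\,dt\,d\kappa .$$
Replace $\Omega_\kappa(T)$ by $T\Omega_\kappa$, and then the integrand by $\log\N t$. Both steps cost $O(T^{n-1}\log T)$. This proves the general bound and part (1).

In case (2) we have $\Omega_\kappa(T)=t_\kappa+T_\kappa\Omega_\kappa$, with $t_\kappa=O(1)$ and $T_\kappa=T+O(1/T)$. Let $g(s)=\vol_{n-1}(\Omega_\kappa\cap\{t_v=s\})$. This function is even, compactly supported, and of class $C^2$ for $n\ge6$. The inner integral for the prime $v$ is
$$T_\kappa^{n-1}\int_\R g\Big(\frac{t-t_{\kappa,v}}{T_\kappa}\Big)\Big(\log|t|+\frac12\log(1+t^{-2})\Big)dt .$$
In the first term the shift has no first-order effect, because $g'$ is odd. In the second we use $g(s)-g(0)\ll\min(s^2,1)$ and $\int_\R\log(1+t^{-2})\,dt=2\pi$. The result is
$$T^n\int_\R g(s)\log|Ts|\,ds+\pi g(0)T^{n-1}+O(T^{n-2}\log T).$$
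Summing over $v$ and integrating over $K$ gives part (2).

Finally, suppose that in a special case $\norm x^d$ is rational on $k^3$. Then it is given by finitely many rational forms, so its values on $\sX$ have a common denominator. The function $N(\cX,\cdot)$ has $O(T^d)$ jumps in $[T,2T]$, and it grows there by $\gg T^n\log T$. One of the jumps is therefore $\gg T^{n-d}\log T$. No continuous main term can leave an error $o(T^{n-d}\log T)$.
\end{proof}

\begin{rem}
The leading term is $n\fS\log T\cdot\nu_\infty(B_T)$. The factor $n$ is missing from the March 2021 version of \cite[\S3]{XZ}. There the split part of the torus carries the measure $dt/t$, while an element $t$ has norm $t^n$. With that normalization, the norm one part modulo the units has volume $n\,2^r(2\pi)^sR_k/w_k$. The case $k=\Q$ is not affected.
\end{rem}

\section{Two examples}

\subsection{The standard Euclidean norm}
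In Example \ref{intro-e}, take $x_1=x$, $x_2=y+z$ and $x_3=y-z$. The norm is then $K$-invariant, and every $\Omega_\kappa$ is the ball of radius $1/\sqrt2$ in $\R^n$. If $\omega_j$ is the volume of the unit ball in $\R^j$, then \eqref{constants} gives $c_3/c_1=\pi\sqrt2\,\omega_{n-1}/\omega_n$. This is the stated constant.

\subsection{Generic norms}
We look for many integral points on the boundary of one convex body. The use of small caps of a curved surface goes back to Schmidt's lower bound for the isotropic discrepancy \cite{Sc}. The arithmetic input is a bound for close pairs.

\begin{lem}\label{pairs}
For large $T$ there is a set $\cA\subset\sX$ of $\gg T^n$ points such that $|x+x'|\asymp T$ for all $x,x'\in\cA$, and
$$\#\{(x,x')\in\cA^2:\ 0<|x-x'|\le Y\}\ll T^\ep Y^{2n}\qquad(0<Y\le T).$$
\end{lem}

\begin{proof}
Apply Lemma \ref{smooth} with $\phi=1$, $P_v=T$, $L=1$ and a fixed non-zero $w\ge0$. It gives $\gg T^n$ elements $\gamma\in\sG$ whose columns have length $\asymp T^{1/2}$ at every $v$. Each point of $\mathbb P^1(k)$ is represented by $O(1)$ of these columns. Passing to a positive proportion, we may assume that no two columns are proportional and that the points $\gamma\cdot x_0$ lie in a narrow cone. Let $\cA$ be the set of these points.

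For a pair $\gamma\ne\gamma'$ put $\sigma=\gamma^{-1}\gamma'$ and $z=\sigma\cdot x_0-x_0$. Then $x'-x=\gamma\cdot z$ and $f(z)=-4\sigma_{12}\sigma_{21}$. The entries of $\sigma$ are non-zero, lie in a fixed lattice and are $O(T)$. So $y=f(z)$ is non-zero, and $|y|\ll Y^2$. By the divisor bound, $y$ determines $\sigma$ up to $O(T^\ep)$ choices.

Fix $\sigma$, and thicken each $\gamma$ on the left by a fixed small neighbourhood of the identity. This bounds the number of $\gamma$ by a constant times the Haar measure of $\{g:|g|^2\ll T,\ |g\cdot z|\ll Y\}$.

At $v$, the matrix $z$ is conjugate to $cz_0$, where $|c|=|y|_v^{1/2}$ and $z_0$ is $x_0$ or $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The part of the orbit of $z_0$ in a ball of radius $O(Y/|c|)$ has invariant measure $O((Y/|c|)^{n_v})$. Each fibre over it has measure $O(\log T)$, because the quotient of two of its elements has trace $O(T)$. So the number of pairs is
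$$\ll T^\ep\sum_{0<|y|\ll Y^2}Y^n(\N y)^{-1/2}\ll T^{\ep}Y^{2n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-g}]
Put $\beta_n=n-1+\frac1{2n+1}$. The norms form a complete metric space for the distance $\sup_{x\neq0}|\log(\norm x/\norm x')|$. Let $O_j$ be the set of norms for which there is $t>j$ with
$$\#\{x\in\sX:\ |\norm x-t|<t^{-n}\}>t^{\beta_n-1/j}.$$
This set is open. The main term varies by $O(1)$ on such an interval, so every norm in $\bigcap_jO_j$ has the stated property. By Baire's theorem it suffices to show that $O_j$ is dense.

Given a norm, let $\Phi(x)=\norm x^2+\lambda(x)$. Here $\lambda$ is chosen uniformly from a closed ball consisting of positive definite real quadratic forms, all as small as we please. Take $\cA$ from Lemma \ref{pairs}, put $\rho=T^{-n/(2n+1)}$, and let $B$ be a large constant depending on the ball. Join two distinct points $x,x'\in\cA$ if
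$$|x-x'|\le B\rho T\qquad\text{and}\qquad|\Phi(x)-\Phi(x')|\le\rho^2T^2 .$$

The functional $\lambda\mapsto\lambda(x)-\lambda(x')$ has norm $\asymp T|x-x'|$. So the second condition has probability $O(\rho^2T/|x-x'|)$. By Lemma \ref{pairs}, the expected number of edges is $O(T^\ep\rho^{2n+1}T^{2n})=O(T^{n+\ep})$. For some $\lambda$, Tur\'an's theorem gives an independent set of $\gg T^{n-\ep}$ points. By pigeonholing, it has a subset $\cA'$ of $\gg\rho^2T^{n-\ep}=T^{\beta_n-\ep}$ points on which $t^2\le\Phi\le t^2+\rho^2T^2$, for some $t\asymp T$.

The points of $\cA'\cup-\cA'$ are $B\rho T$-separated. Let $\varphi_x\neq0$ be a subgradient of $\Phi$ at $x\in\cA'$. There is $c>0$, depending only on the ball, with
$$\varphi_x(y-x)\le\Phi(y)-\Phi(x)-c|y-x|^2\qquad\text{for all }y.$$
If $cB^2\ge1$, the right side is at most $0$ for $y\in\cA'\cup-\cA'$ and for $\Phi(y)\le t^2$. So $\cA'$ lies on the boundary of the convex hull $\mathcal K$ of all these $y$.

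The norm with unit ball $\mathcal K/t$ takes the value $t$ on $\cA'$. It therefore belongs to $O_j$ when $\ep<1/j$ and $T$ is large. It is within $O(\rho^2)$ of $\Phi^{1/2}$, and hence as close to the given norm as we please.
\end{proof}

\end{document}
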